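\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\hphi}{\hat\phi}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\underline{\it #1}}

\begin{document}

\title[Semi-classical limit uniformly in time]{On the semi-classical limit of the spatially homogeneous quantum Boltzmann equation: uniform-in-time expansion to all orders}
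\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Lu, Pulvirenti and Zhou showed that, on a short time interval, solutions of the spatially homogeneous quantum Boltzmann equation are within $O(\eps^\vartheta)$ of the solution $f_L$ of the Landau equation. Here $\eps$ is the Planck constant and $\vartheta\le1$. We treat the whole half-line $t\ge0$. For bosons and fermions, and for smooth decaying data of arbitrary size, we obtain two results.
(i). For every potential with a finite nonzero Landau coefficient and all small $\eps$, the solution $f^\eps$ is global, relaxes to the quantum equilibrium, and converges to $f_L$ uniformly in $t\ge0$. The rate is explicit, and it is optimal for each potential.
(ii). For smooth potentials and every $m$, the expansion
$$f^\eps=f_L+\eps^2f^{(2)}+\eps^3f^{(3)}+\dots+\eps^{m-1}f^{(m-1)}+O(\eps^m)$$
holds in weighted Sobolev spaces, uniformly in $t\ge0$. The proof couples a high-frequency coercivity estimate with an $L^1$ estimate for large velocities.
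\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A weakly coupled gas of bosons or fermions is described by the Uehling--Uhlenbeck equation. As the Planck constant tends to zero, collisions become grazing and the Landau equation emerges. In \cite{HLPZ} this limit was justified with a rate, on a time interval determined by the size of the datum. Global results were suggested there for special data (see \cite[Remark 1.6]{HLPZ}).

We show that no smallness or symmetry of the datum is needed. The limit is uniform in time, and so is a complete asymptotic expansion.

\subsection{Setting of the problem}
We study
\begin{equation}\label{UU}
\pa_tf=Q^\eps_{UU}(f):=\int_{\R^3\times\Sp_+}B^\eps\,\Pi(f)\dd\sigma\dd v_*,\qquad f|_{t=0}=\fin,
\end{equation}
where $0<\eps<1$ and
\begin{gather*}
\Pi(f)=f'f'_*(1\pm\eps^3f)(1\pm\eps^3f_*)-ff_*(1\pm\eps^3f')(1\pm\eps^3f'_*),\\
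B^\eps=\eps^{-4}|v-v_*|\Big(\hphi\big(\eps^{-1}|v-v_*|\sin\tfrac\theta2\big)\pm\hphi\big(\eps^{-1}|v-v_*|\cos\tfrac\theta2\big)\Big)^2.
\end{gather*}

$\bullet$ {\it The model.} The upper sign is for bosons and the lower sign is for fermions. The real function $\hphi$ is the Fourier transform of the radial potential $\phi$. The outgoing velocities are $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v'_*=v+v_*-v'$. The angle between $\sigma$ and $v-v_*$ is $\theta$, and $\Sp_+=\{\theta\le\pi/2\}$. If $B^\eps$ is not integrable in $\sigma$, the integral is the limit of the integrals over $\{\theta>\theta_0\}$ as $\theta_0\to0$.

$\bullet$ {\it Assumption on the potential.} Put $I_a=\int_0^\infty\hphi^2(r)r^a\dd r$. Our only standing assumption is
\[{\bf(A)}\qquad 0<I_3<\infty.\]
It is needed to write down a nontrivial limit equation, which is
\begin{gather}
\pa_tf=Q_L(f,f),\qquad f|_{t=0}=\fin,\label{L}\\
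Q_L(g,h)=\na\cdot\int a(v-v_*)\big(g_*\na h-(\na g)_*h\big)\dd v_*=(a*g):\na^2h+16\pi^2I_3\,gh,\notag
\end{gather}
with $a(z)=2\pi I_3|z|^{-1}(\mathrm{Id}-z\otimes z/|z|^2)$. We abbreviate $Q_L(f)=Q_L(f,f)$. The rate of convergence will be
\[\omega(\eps):=\int_0^\infty\hphi^2(r)\,r^3\min\{1,\eps^2r^2\}\dd r .\]
It tends to zero with $\eps$, and $\omega(1)\eps^2\le\omega(\eps)\le I_{3+\vartheta}\,\eps^\vartheta$ for $0\le\vartheta\le2$.

\subsection{Main results}
We use the following notation.

\noindent$\bullet$ $\lr v=(1+|v|^2)^{1/2}$. The spaces $L^p_l$, $W^{N,p}_l$ and $H^N_l$ carry the weight $\lr v^l$, and $\|f\|_n:=\|f\|_{H^n_n}$. These norms define the topology of the Schwartz space $\cS$.

\noindent$\bullet$ The \emph{invariants} of a function are its mass, momentum and energy. The Maxwellian with the invariants of $\fin$ is $\mu$. By the implicit function theorem, for small $\eps$ there is a unique Maxwellian $G$ near $\mu$ such that $\mu^\eps:=G/(1\mp\eps^3G)$ has the same invariants. It satisfies
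\begin{equation}\label{equil}
\Pi(\mu^\eps)=0,\qquad\|\mu^\eps-\mu\|_n\le C_n\eps^3\quad\text{for all }n.
\end{equation}

\noindent$\bullet$ $\mathcal D(n,\Gamma)$ is the set of $\fin\ge0$ with $\|\fin\|_n\le\Gamma$ and $\int\fin\ge1/\Gamma$.

\begin{defi}
A global classical solution of \eqref{UU} or \eqref{L} is a nonnegative $f\in C([0,\infty);H^{n_0}_{n_0})$ that satisfies the equation integrated in time. For fermions we also require $f\le\eps^{-3}$. The absolute constant $n_0$ is fixed after Lemma \ref{consist}.
\end{defi}

We write $f_L$ for the global solution of \eqref{L}; see \cite{GS} and Section \ref{s4}. The first theorem gives global well-posedness, relaxation and the semi-classical limit in one estimate.

\begin{thm}[Semi-classical limit uniformly in time]\label{T1}
Assume {\bf(A)} and let $N,l,j\in\N$. There is $n=n(N,l,j)$ such that for every $\Gamma\ge1$ there are $\eps_0,C>0$, depending only on $N,l,j,\phi,\Gamma$, with the following property. If $\fin\in\mathcal D(n,\Gamma)$ and $\eps\le\eps_0$, then for either statistics \eqref{UU} has a unique global classical solution $f^\eps$, and
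\begin{equation}\label{main}
\big\|f^\eps(t)-f_L(t)-(\mu^\eps-\mu)\big\|_{H^N_l}\le C\,\omega(\eps)\,\lr t^{-j}\qquad\text{for all }t\ge0.
\end{equation}
Moreover,
\begin{equation}\label{main2}
\sup_{t\ge0}\|f^\eps(t)-f_L(t)\|_{H^N_l}\le C\omega(\eps),\qquad\|f^\eps(t)-\mu^\eps\|_{H^N_l}\le C\lr t^{-j}.
\end{equation}
\end{thm}

The second theorem is the full expansion.

\begin{thm}[Expansion to all orders]\label{T2}
Assume {\bf(A)} and $I_{2m}<\infty$ for an integer $m\ge3$. Let $N,l\in\N$. There is $n=n(N,l,m)$ such that for $\fin\in\mathcal D(n,\Gamma)$ there are functions $f^{(2)},\dots,f^{(m-1)}\in L^\infty([0,\infty);H^N_l)$, independent of $\eps$, with
\begin{equation}\label{expan}
\sup_{t\ge0}\Big\|f^\eps(t)-f_L(t)-\sum_{i=2}^{m-1}\eps^if^{(i)}(t)\Big\|_{H^N_l}\le C\eps^m\qquad\text{for }\eps\le\eps_0 .
\end{equation}
Here $\eps_0$ and $C$ depend only on $N,l,m,\phi,\Gamma$. The $f^{(i)}$ are the solutions of the linearized Landau equations \eqref{corr}.
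\end{thm}

The third theorem shows that the rate $\omega(\eps)$ cannot be improved for any potential.

\begin{thm}[Optimality]\label{T3}
Assume {\bf(A)} and let $\fin(v)=|v|^2e^{-|v|^2}$. For either statistics there are $t_0,c>0$ such that $\|f^\eps(t_0)-f_L(t_0)\|_{L^2}\ge c\,\omega(\eps)$ for all small $\eps$.
\end{thm}

\begin{rmk}
Theorem 1.3 of \cite{HLPZ} gives an error $O(\eps^\vartheta)$, $\vartheta\le1$, for a short time. It assumes $I_0+I_{3+\vartheta}<\infty$ and weighted $L^2$ bounds on $\hphi'$. Estimate \eqref{main2} gives $O(\eps^\vartheta)$ for all times and all $\vartheta\le2$, under {\bf(A)} and $I_{3+\vartheta}<\infty$ alone. In particular the rate $O(\eps)$, described as sharp in \cite[Remark 1.5]{HLPZ}, is not sharp for smooth potentials and data.

In one respect we assume more. Our index $n$ is finite but not optimized, and it exceeds the regularity $H^{N+3}_{l+5}$ used in \cite{HLPZ}.
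\end{rmk}

\begin{rmk}
The corrector $f^{(2)}$ is the same for bosons and fermions, while $f^{(3)}$ has opposite signs in the two cases. The cross term of $B^\eps$ enters only from order $\eps^4$ on.
\end{rmk}

\begin{rmk}
For bosons, a restriction on $\eps$ in terms of the datum is necessary in Theorem \ref{T1}. For fixed $\eps$ and a datum below the critical temperature, no bounded equilibrium has the required invariants.
\end{rmk}

\subsection{Short review}
Convergence of the operator $Q_{UU}^\eps$ to $Q_L$ is due to Benedetto and Pulvirenti \cite{BP}. Gualdani, Pavlovi\'c, Toyota and Wynter \cite{GPTW} extended it to a scaling that retains the cubic terms, with a rate $\eps^\eta$, $\eta<1$, in weak form. At the level of solutions, He, Lu and Pulvirenti \cite{HLP} proved subsequential weak convergence in the isotropic case. The closest work to ours is \cite{HLPZ}.

For bosons with $\eps$ fixed, solutions can blow up \cite{EV}. Global bounded anisotropic solutions have been constructed under a smallness condition \cite{LL} and near equilibrium \cite{OW,Z}. For the classical Boltzmann equation, global-in-time grazing limits near a Maxwellian were obtained in \cite{DHYZ,HZ}.

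We rely on three results about the Landau equation: the monotonicity of the Fisher information, due to Guillen and Silvestre \cite{GS}; the relaxation theorem of Carrapatoso, Desvillettes and He \cite{CDH}; and the linear decay estimate of Carrapatoso and Mischler \cite{CM}. They are stated in Section \ref{s4}.

\subsection{Difficulties, strategies and new ideas}
The energy estimate in \cite{HLPZ} uses only the sign of the dissipation, so its constants grow with time. A uniform bound requires damping. But there is no spectral gap, $Q^\eps_{UU}$ need not be smoothing, and $Q_{UU}^\eps-Q_L$ is small only at the cost of derivatives. Also, $\hphi$ may vanish on large sets and obeys no pointwise bound. We compare $f^\eps$ with an approximate solution $F$, and control $h=f^\eps-F$ in three steps.

\step{Step 1: High frequencies.} Using the symmetry between the two outgoing particles, we replace the kernel by a nonnegative one that is at most twice its direct part. All error terms of top order then carry a factor $\lr v^{-1}$. We prove that the dissipation dominates any multiple of such terms when $\eps$ is small, up to terms with fewer derivatives and more weights.

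\step{Step 2: Large velocities.} The lost weights are recovered in $L^1$. There the friction exerted on a fast particle gives damping at the rate $\lr v^{-3}$.

\step{Step 3: Closure.} Weights that depend on the remaining time turn the two estimates into a convolution inequality with an integrable kernel. This bounds a strong norm of $h$ by its $L^2$ norm, uniformly in time. The $L^2$ norm is estimated with the linearized Landau semigroup, and at this stage the loss of derivatives is harmless.

\smallskip
Several tools are borrowed. The representation of the operator is Carleman's \cite{Ca}. The cancellation identity and the Fourier approach to coercivity go back to \cite{ADVW}. The integration by parts for terms of penultimate order is adapted from \cite{Ch,HLPZ}. The use of friction in polynomially weighted spaces is in the spirit of \cite{CM}.

\subsection{Organization of the paper}
Section \ref{s2} contains the expansion of the operator and bounds for its linearizations. Steps 1 and 2 are carried out in Section \ref{s3}, and Step 3 in Section \ref{s4}. The theorems are deduced in Section \ref{s5}.

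\section{Analysis of the Uehling--Uhlenbeck operator}\label{s2}
After rescaling time we may assume $4I_3=1$. Put $\delta=\pm\eps^3$ and $b(r)=2\eps^{-2}\hphi(r/\eps)$, and write $b(q)=b(|q|)$ for $q\in\R^3$. Then
\begin{equation}\label{norm}
\int_0^\infty b^2r^3\dd r=1 .
\end{equation}
Our small parameter is
\[\nu:=|\delta|+\int_0^\infty b^2r^3\min\{1,r^2\}\dd r .\]
For the above $b$ we have $\nu=\eps^3+4\omega(\eps)\le C_\phi\,\omega(\eps)$. To allow for truncation, in Sections \ref{s2} and \ref{s3} we let $b$ be any real function satisfying \eqref{norm}, except in Lemma \ref{consist}(iii). The constants do not depend on $b$ or $\delta$.

\subsection{A change of variable}
Let $q=v'-v$ and $p=v'_*-v$. Then $p\cdot q=0$, $|q|=|v-v_*|\sin\frac\theta2$ and $|p|=|v-v_*|\cos\frac\theta2$. We write
\[v_0=v,\quad v_1=v+q,\quad v_2=v+p,\quad v_3=v+p+q,\qquad g_i=g(v_i).\]
Conservation of energy gives
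\begin{equation}\label{energy}
\lr{v_i}\le\lr{v_0}\lr{v_3},\qquad\lr{v_i}\le\lr{v_1}\lr{v_2}\qquad(0\le i\le3).
\end{equation}
Write $q=re$ and $p=r'e'$, with $e\in\Sp$ and $e'\in\Sp\cap e^\perp$. Carleman's measure is
\[\dd\lambda:=\tfrac14|v-v_*|\dd\sigma\dd v_*=rr'\dd r\dd r'\dd e\dd e',\qquad\dd V:=\dd v\dd\lambda .\]
Both $\dd\lambda$ and
\begin{equation}\label{Pi}
\Pi(f)=f_1f_2-f_0f_3+\delta\big[f_2f_3(f_1-f_0)+f_0f_1(f_2-f_3)\big]
\end{equation}
are symmetric in $(p,q)$. Hence the operator in \eqref{UU} is
\begin{equation}\label{Q}
Q(f)=\frac12\int\big(b(q)\pm b(p)\big)^2\,\Pi(f)\dd\lambda .
\end{equation}

We use two involutions. The map $\iota(v,p,q)=(v+q,p,-q)$ exchanges $v_0\leftrightarrow v_1$ and $v_2\leftrightarrow v_3$. The map $\iota'(v,p,q)=(v+p,-p,q)$ exchanges $v_0\leftrightarrow v_2$ and $v_1\leftrightarrow v_3$. They preserve $\dd V$, $|p|$ and $|q|$, and reverse the sign of $\Pi(f)$. Therefore the invariants of $Q(f)$ vanish.

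Since $e\cdot z$ is uniformly distributed on $[-|z|,|z|]$ when $e$ is uniform on $\Sp$, we also have
\begin{equation}\label{radon}
\int_{\Sp}\int_{e^\perp}g(v+p+te)\dd p\dd e=2\pi\int_{|z|>|t|}\frac{g(v+z)}{|z|}\dd z\qquad(t\in\R).
\end{equation}

\subsection{Expansion of the operator}
For $f\in\cS$ and $r,r'\in\R$, define $\Xi_f$ by
\[r^2r'^2\,\Xi_f(v,r,r')=\iint\Pi(f)(v,r'e',re)\dd e'\dd e,\]
and split $\Xi_f=\Xi_f^{(2)}+\delta\,\Xi_f^{(3)}$ according to \eqref{Pi}.

\begin{lem}\label{repr}
The maps $f\mapsto\Xi^{(2)}_f$ and $f\mapsto\Xi^{(3)}_f$ are continuous quadratic and cubic maps from $\cS(\R^3)$ to $\cS(\R^5)$. Their values are even in $r$ and in $r'$. Moreover,
\begin{align}
Q(f)&=\int_0^\infty\!\!\int_0^\infty\big(b(r)^2\pm b(r)b(r')\big)\,\Xi_f(\cdot,r,r')\,r^3r'^3\dd r\dd r',\label{QXi}\\
Q_L(f)&=\int_0^\infty\Xi^{(2)}_f(\cdot,0,r')\,r'^3\dd r'.\label{LXi}
\end{align}
\end{lem}
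\begin{proof}
Each monomial in \eqref{Pi} contains $f_0f_3$ or $f_1f_2$, and $|v|+|r|+|r'|\lesssim|v_i|+|v_{3-i}|$ for all $i$. So the angular integrals of the quadratic and cubic parts are Schwartz functions of $(v,r,r')$ that depend continuously on $f$. They are even in $r$ and $r'$, symmetric in $(r,r')$, and zero when $rr'=0$. Division by $r^2r'^2$ is continuous on such functions. This proves the first claims, and \eqref{QXi} follows from \eqref{Q}.

By \eqref{radon},
\[r^2\int_0^\infty\Xi_f^{(2)}r'^3\dd r'=\int_{\Sp}\int_{e^\perp}f(v+p)\big(f(v+re)-f(v)\big)\dd p\dd e+2\pi f(v)\int_{|z|<r}\frac{f(v+z)}{|z|}\dd z .\]
Divide by $r^2$ and let $r\to0$. The term linear in $e$ cancels, and $\int_{\Sp}\int_{e^\perp}f(v+p)\,e\otimes e\dd p\dd e=2\,a*f$. The limit is $(a*f):\na^2f+4\pi^2f^2=Q_L(f)$.
\end{proof}

\begin{lem}\label{consist}
For every $n$ there is $n'$ such that the following hold for $f,g$ in bounded subsets of $H^{n'}_{n'}$.
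\begin{enumerate}
\item[(i)] $\|(Q-Q_L)(f)-(Q-Q_L)(g)\|_n\lesssim\nu\|f-g\|_{n'}$.
\item[(ii)] If $\tilde Q$ is defined by another $\tilde b$ satisfying \eqref{norm} and the same $\delta$, then
\[\|(Q-\tilde Q)(f)-(Q-\tilde Q)(g)\|_n\lesssim\|b-\tilde b\|_{L^2(r^3\mathrm dr)}\|f-g\|_{n'}.\]
\item[(iii)] Let $I_{2m}<\infty$ with $m\ge3$, and let $n'$ also depend on $m$. Then
\[\Big\|Q_{UU}^\eps(f)-\sum_{i=0}^{m-1}\eps^iQ^{(i)}(f)\Big\|_n\lesssim_{\phi,m}\eps^m .\]
The $Q^{(i)}$ are continuous polynomial maps of $\cS$, independent of $\eps$, with $Q^{(0)}=Q_L$ and $Q^{(1)}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). By \eqref{norm} and the Cauchy--Schwarz inequality, the cubic part of \eqref{QXi} contributes $O(|\delta|\|f-g\|_{n'})$. The function $\Psi(r)=\int_0^\infty(\Xi^{(2)}_f-\Xi_g^{(2)})r'^3\dd r'$ is even, so
\[\|\Psi(r)-\Psi(0)\|_n\lesssim\min\{1,r^2\}\|f-g\|_{n'}.\]
Together with \eqref{norm} and \eqref{LXi}, this handles the term with $b(r)^2$. The term with $b(r)b(r')$ is at most $C\|f-g\|_{n'}$ times
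\begin{equation}\label{cross}
\Big(\int_0^\infty|b|\,r^3\lr r^{-3}\dd r\Big)^2\le\nu\int_0^\infty\frac{r^3\lr r^{-6}}{\min\{1,r^2\}}\dd r\lesssim\nu .
\end{equation}

(ii). The right side of \eqref{QXi} is a bounded quadratic form in $b\in L^2(r^3\mathrm dr)$. Apply this with $\Xi_f-\Xi_g$ in place of $\Xi_f$.

(iii). We have $\int b^2r^{3+i}\dd r=4\eps^iI_{3+i}<\infty$ for $0\le i\le m$. So the term with $b(r)^2$ is expanded by Taylor's formula in $r$, with remainder $O(r^m)$.

If $m=3$, the other term is $O(\eps^3)$, because the left side of \eqref{cross} is $\lesssim\int b^2r^6\dd r$. If $m\ge4$, expand $\Xi_f$ at $r=r'=0$ with remainder $O((r+r')^{m-4})$. For $0\le i\le m-4$ we have
\[\int b\,r^{3+i}\dd r=2\eps^{2+i}\int\hphi\,r^{3+i}\dd r .\]
The last integral converges absolutely, by the Cauchy--Schwarz inequality and $I_3+I_{2m}<\infty$. This gives terms of orders $\eps^4,\dots,\eps^{m-1}$ and a remainder $O(\eps^m)$. Finally, $Q^{(1)}=0$ by evenness.
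\end{proof}

The proof shows that
\[Q^{(2)}(f)=2I_5\int_0^\infty\pa_r^2\Xi_f^{(2)}(\cdot,0,r')r'^3\dd r',\qquad Q^{(3)}(f)=\pm\int_0^\infty\Xi_f^{(3)}(\cdot,0,r')r'^3\dd r'.\]
We now fix $n_0\ge9$ so large that $Q_L$ is continuous from $H^{n_0}_{n_0}$ to $H^2_2$ and (i), (ii) hold with $(n,n')=(2,n_0)$.

\subsection{A nonnegative kernel and some elementary integrals}
\emph{From here to the end of Section \ref{s3}, $b$ has compact support in $(0,\infty)$.} All integrals then converge absolutely. No constant depends on the support. We write $\int_\le$ and $\int_>$ for integrals over $\{|q|\le1\}$ and $\{|q|>1\}$. Set
\[\kappa=b(q)^2\,\frac{(b(q)\pm b(p))^2}{b(q)^2+b(p)^2},\qquad\hat\kappa=b(q)^2\min\{1,|q|^2\},\qquad\mathfrak m=\min\{b(q)^2,b(p)^2\},\]
with $\kappa=0$ where $b(q)=0$. Since $\kappa(p,q)+\kappa(q,p)=(b(q)\pm b(p))^2$, we have
\[Q(f)=\int\kappa\,\Pi(f)\dd\lambda .\]
Furthermore,
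\begin{equation}\label{kappa}
0\le\kappa\le2b(q)^2,\qquad|\kappa-b(q)^2|\le2|b(q)|\sqrt{\mathfrak m},\qquad\kappa\ge\tfrac12b(q)^2-2\mathfrak m .
\end{equation}
The second bound follows from $\kappa-b(q)^2=\pm2b(q)^3b(p)/(b(q)^2+b(p)^2)$, and it implies the third.

The kernel depends only on $|p|$ and $|q|$. This gives two rules for integrating a term that is linear in $q$.
\begin{enumerate}
\item[(C1)] If its coefficient depends only on $v_0$ and $v_2$, the integral vanishes, by the symmetry $q\mapsto-q$.
\item[(C2)] If its coefficient depends only on $v_0$ and $v_3$, then $q$ may be replaced by $|q|^2z/|z|^2$, where $z=v_3-v_0$. To see this, average over rotations about $z$ and use $q\cdot z=|q|^2$.
\end{enumerate}

\begin{lem}
For $g\ge0$ and $\tau\in[0,1]$,
\begin{gather}
\int\hat\kappa\,g(v_2+\tau q)\dd\lambda+\frac1\nu\int_>b(q)^2|q|^2g_3\dd\lambda\lesssim\int\frac{g(y)}{|v-y|}\dd y\lesssim\frac{\|g\|_{L^\infty_4}}{\lr v},\label{E1}\\
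\int_>b(q)^2\lr{v_1}^{-5}\big(\lr{v_2}^{-3}+\lr{v_3}^{-3}\big)\dd\lambda\lesssim\lr v^{-4},\label{E2}\\
\int_\le\mathfrak m\lr p^2\dd\lambda\lesssim1,\qquad\int_\le\mathfrak m\lr{v_2}^{-2}\dd\lambda\lesssim\lr v^{-2}.\label{E3}
\end{gather}
\end{lem}
\begin{proof}
Estimate \eqref{E1} follows from \eqref{radon}, \eqref{norm} and the definition of $\nu$.

In \eqref{E2}, the integral over $p\in e^\perp$ is bounded. For $r>1$ we have $\lr{v_1}^{-2}\lesssim r^2\lr v^{-2}$. It therefore suffices to check that $\int_{\Sp}\lr{v+re}^{-3}\dd e\lesssim\lr v^{-2}$. This is clear if $|v|\le1$ or $r\le|v|/2$. Otherwise it follows from
\[\int_{\Sp}\lr{v+re}^{-3}\dd e=\frac{2\pi}{r|v|}\int_{||v|-r|}^{|v|+r}\lr x^{-3}x\dd x\le\frac{2\pi}{r|v|}.\]

For \eqref{E3}, symmetry gives $\int\mathfrak m\dd\lambda\le2\int_{|q|\le|p|}b(p)^2\dd\lambda\lesssim1$. Also $\int_{|q|\le1<|p|}b(p)^2|p|^2\dd\lambda\lesssim1$. This proves the first bound. The second follows from $\lr v\lesssim\lr p\lr{v_2}$.
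\end{proof}

\subsection{Upper bounds for linearized operators}\label{ss24}
Fix $k\in\N$. For $d\ge4$ and $s\ge0$ define
\[w_{d,s}(v)=\lr v^d\bigg(\frac{(1+s)\lr v^3}{s+\lr v^3}\bigg)^k .\]
Writing $w_{d,s}=\Phi(\lr v^2)$, we have, uniformly in $s$,
\begin{equation}\label{weight}
\Phi(1)=1,\qquad d\le\frac{2x\Phi'(x)}{\Phi(x)}\le d+3k,\qquad x^2|\Phi''(x)|\lesssim\Phi(x).
\end{equation}
In particular $\lr v^d\le w_{d,s}\le\lr v^{d+3k}$. Until Section \ref{s4} we use only \eqref{weight}, so all constants are independent of $s$.

In this subsection $w=w_{4,s}$, $M\ge3k+9$ is an integer, and $\gamma=\lr\cdot^{-M}$. As for other functions, $w_i=w(v_i)$ and $\gamma_i=\gamma(v_i)$. Put
\begin{gather*}
(U,\varphi)_w=\int U\varphi\,w\dd v,\qquad\|U\|_*^2=\int U^2\frac{w}{\lr v}\dd v,\qquad\|U\|_{*,i}=\sum_{|\alpha|\le i}\|\pa^\alpha U\|_*,\\
\cE_g(U)=\int_\le b(q)^2g_2\,(U_1-U_0)^2w_0\dd V .
\end{gather*}
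Note that $\|U\|_{L^2_{3/2}}\le\|U\|_*$.

\begin{lem}
For $0\le i\le3$ and $\tau\in[0,1]$,
\begin{gather}
\int\hat\kappa\,\gamma_{3-i}|U_i||\varphi_0|w_0\dd V\lesssim\|U\|_*\|\varphi\|_*,\label{S1}\\
\int_\le\hat\kappa\,\gamma_2\,U(v+\tau q)^2w_0\dd V\lesssim\|U\|_*^2 .\label{S2}
\end{gather}
\end{lem}
\begin{proof}
Translating $v$ and using \eqref{E1} gives \eqref{S2}. The case $i=0$ of \eqref{S1} also follows from \eqref{E1}.

Let $i=1$. By \eqref{energy} and \eqref{weight}, $\gamma_2w_0\le\lr{v_2}^{-5}w_1$. So $\int\hat\kappa\gamma_2U_1^2w_0\dd V\lesssim\|U\|_*^2$, by $\iota$ and \eqref{E1}. The Cauchy--Schwarz inequality concludes.

Let $i=3$, or let $i=2$ and $|q|\le1$. By \eqref{E1} the integral is at most a constant times
\[\int\gamma w|\varphi|\dd v\ \sup_v\int\frac{|U(y)|}{|v-y|}\dd y\lesssim\|\varphi\|_{L^2}\|U\|_{L^2_{3/2}}.\]

Finally let $i=2$ and $|q|>1$. The square of the integral is at most
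\[\int_>\hat\kappa\gamma_1U_2^2w_2\dd V\ \int_>\hat\kappa\,\frac{\gamma_1w_0}{w_2}\,\varphi_0^2w_0\dd V .\]
The first factor is $\lesssim\|U\|_*^2$, by $\iota'$ and \eqref{E1}. Since $w/\lr v^3$ increases with $|v|$, \eqref{energy} and \eqref{weight} give $\gamma_1w_0/w_2\le\lr{v_0}^3\lr{v_1}^{-5}\lr{v_2}^{-3}$. By \eqref{E2} the second factor is $\lesssim\|\varphi\|_*^2$.
\end{proof}

We call $\cK U=\int\kappa\sum_{i=0}^3c^iU_i\dd\lambda$ a \emph{regular operator of size $\Lambda$} if the coefficients $c^i(v,p,q)\in C^2(\R^9)$ satisfy two conditions.
\begin{enumerate}
\item[(R1)] Wherever $p\cdot q=0$ or $|q|\le1$, the derivatives of $c^i$ of orders $0,1,2$ are bounded by $\Lambda\gamma_{3-i}$.
\item[(R2)] At $q=0$ we have $c^0+c^1=0$ and $c^2=-c^3=\bar c$, where $\bar c$ depends only on $v$.
\end{enumerate}
The examples come from \eqref{Pi}, that is, from the multilinear expressions
\begin{equation}\label{multi}
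g_2u_1-g_3u_0\qquad\text{and}\qquad g_2\tilde g_3(u_1-u_0)+g_0\tilde g_1(u_2-u_3).
\end{equation}
Freezing all arguments but one gives a regular operator. Its size is at most a constant times the product of the $W^{2,\infty}_M$ norms of the frozen arguments. Indeed, (R2) holds by inspection. Each monomial of $c^i$ has a factor at $v_{3-i}$, or factors at both points other than $v_i$ and $v_{3-i}$. In the second case (R1) follows from \eqref{energy} if $p\cdot q=0$, and from $|v_0-v_1|=|v_2-v_3|\le1$ if $|q|\le1$. In particular the differential $DQ(f)$ is regular.

\begin{prop}\label{upper}
Let $U,\varphi\in\cS$, let $\cK$ be regular of size $1$, and let $\pa$ be a first-order partial derivative. Then
\begin{align}
|(\cK U,\varphi)_w|&\lesssim\|U\|_{*,2}\|\varphi\|_*,\label{Ua}\\
|(\cK U,\pa U)_w|&\lesssim\|U\|_{*,1}^2.\label{Ub}
\end{align}
If $0\le f\in\cS$, $|\delta|f\le\frac12$ and $\|f\|_{W^{2,\infty}_M}\le\Gamma$, then
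\begin{equation}\label{Uc}
(DQ(f)U,U)_w\le-\tfrac1{16}\cE_f(U)+C_\Gamma\|U\|_*^2 .
\end{equation}
\end{prop}
\begin{proof}
\step{Step 1: Reduction to the principal part.} Let $\psi=c^1w_0$ and
\[P(U,\varphi)=\int_\le\kappa\,\psi\,(U_1-U_0)\varphi_0\dd V.\]
We claim that, with a constant depending on the size of $\cK$,
\begin{equation}\label{red}
|(\cK U,\varphi)_w-P(U,\varphi)|\lesssim\big(\|U\|_*+\cE_{|\bar c|}(U)^{1/2}\big)\|\varphi\|_* .
\end{equation}
The region $|q|>1$ is covered by \eqref{S1}. For $|q|\le1$ write
\[\sum_ic^iU_i=c^1(U_1-U_0)+(c^0+c^1)U_0+(c^2-\bar c)U_2+(c^3+\bar c)U_3+\bar c\,(U_2-U_3).\]
The first term gives $P$. The coefficients of the next three terms vanish at $q=0$. Expand the first two of them in $q$ with $v,p$ fixed, and the third with $v$ and $z=p+q$ fixed. The quadratic remainders are covered by \eqref{S1}. The first two linear parts vanish by (C1). By (C2) and \eqref{E1}, the third contributes at most
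\[C\iint\gamma(v)w(v)|\varphi(v)|\frac{|U(v+z)|}{|z|^2}\dd z\dd v\lesssim\|\varphi\|_{L^2}\|U\|_{L^2},\]
because $|z|^{-2}\in L^1+L^2$.

In the last term split $\kappa=b(q)^2+(\kappa-b(q)^2)$. Formula \eqref{radon} gives the cancellation identity
\[\int_\le b(q)^2(U_2-U_3)\dd\lambda=2\pi\int_0^1b^2r\int_{|z|<r}\frac{U(v+z)}{|z|}\dd z\dd r .\]
The $L^2$ norm of this function is at most $4\pi^2\|U\|_{L^2}$, and $\bar cw$ is bounded. By \eqref{kappa}, the part with $\kappa-b(q)^2$ is at most
\[2\Big(\int_\le b(q)^2|\bar c(v)|(U_2-U_3)^2\dd V\Big)^{1/2}\Big(\int_\le\mathfrak m\,|\bar c(v)|w_0^2\varphi_0^2\dd V\Big)^{1/2}.\]
Apply $\iota'$ and $w\ge1$ to the first factor, and \eqref{E3} to the second. This proves \eqref{red}.

\step{Step 2: Proof of \eqref{Ua} and \eqref{Ub}.} Since $U_1-U_0=\int_0^1q\cdot\na U(v+\tau q)\dd\tau$, \eqref{S2} gives
\[\cE_{|\bar c|}(U)\le\cE_\gamma(U)\lesssim\|U\|_{*,1}^2.\]
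So it remains to estimate $P$. Let $\psi^\iota=\psi\circ\iota$. On $|q|\le1$, the functions $\psi$, $\psi^\iota$ and their derivatives up to order two are $O(\gamma_2w_0)$.

Write $\psi=\psi|_{q=0}+O(|q|\gamma_2w_0)$. In the part with $\psi|_{q=0}$, rule (C1) allows us to subtract $q\cdot\na U(v)$ from $U_1-U_0$. Taylor's formula and \eqref{S2} then give \eqref{Ua}.

Next, symmetrization by $\iota$ gives
\[P(U,\varphi)=-\frac12\int_\le\kappa\,\psi^\iota(U_1-U_0)(\varphi_1-\varphi_0)\dd V+\frac12\int_\le\kappa\,(\psi-\psi^\iota)(U_1-U_0)\varphi_0\dd V .\]
For $\varphi=\pa U$, an integration by parts in $v$ turns the first term into $\frac14\int_\le\kappa\,(\pa\psi^\iota)(U_1-U_0)^2\dd V$. In the second term, $|\psi-\psi^\iota|\lesssim|q|\gamma_2w_0$. Thus \eqref{Ub} follows from \eqref{S2}.

\step{Step 3: Proof of \eqref{Uc}.} From $2(U_1-U_0)U_0=U_1^2-U_0^2-(U_1-U_0)^2$ we obtain
\[P(U,U)=-\frac12\int_\le\kappa\,\psi\,(U_1-U_0)^2\dd V+\frac12\int_\le\kappa\,(\psi^\iota-\psi)U_0^2\dd V .\]
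Since $\psi^\iota-\psi$ vanishes at $q=0$, the second term is $O(\|U\|_*^2)$ by (C1) and \eqref{S2}.

For $\cK=DQ(f)$ we have $\bar c=f(1+\delta f)\in[0,\frac32f]$ and
\[\psi=w_0f_2(1+\delta f_3)+\tilde\psi,\qquad\tilde\psi=\delta w_0f_0(f_2-f_3).\]
In the first term of $P(U,U)$, we may replace $\tilde\psi$ by
\[\tfrac12(\tilde\psi+\tilde\psi\circ\iota)=\tfrac\delta2(w_0f_0-w_1f_1)(f_2-f_3)=O(|q|^2\gamma_2w_0),\]
which contributes $O(\|U\|_*^2)$. Now use $1+\delta f_3\ge\frac12$ and the last bound in \eqref{kappa}. By \eqref{E3} and $\iota$, $\int_\le\mathfrak m\gamma_2w_0(U_0^2+U_1^2)\dd V\lesssim\|U\|_*^2$. Hence
\[P(U,U)\le-\tfrac18\cE_f(U)+C\|U\|_*^2.\]
Since $\cE_{|\bar c|}\le\frac32\cE_f$, \eqref{red} and Young's inequality give \eqref{Uc}.
\end{proof}

\section{Uniform bounds in weighted spaces}\label{s3}
Fix $k$ and $M\ge3k+9$, and set $K=M(M+3)$ and $n_1=K+3k+4$. Throughout this section,
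\begin{equation}\label{H}
f,F\in\cS,\qquad f\ge0,\qquad\int f\ge1/\Gamma,\qquad\|f\|_M+\|F\|_{n_1}\le\Gamma,\qquad h=f-F .
\end{equation}
Constants, and the meaning of ``$\nu$ small'', depend only on $k,M,\Gamma$ unless stated otherwise. We always take $\nu\le\frac12$ so small that $|\delta|f\le\frac12$.

\subsection{Coercivity and the highest order terms}
In this subsection $w=w_{4,s}$.

\begin{lem}[Coercivity at high frequencies]\label{coer}
For every $A>0$ there are $\nu_A,C_A>0$ such that, if $\nu\le\nu_A$, $u\in\cS$ and $U=\pa u$ is a first-order derivative, then
\[A\|U\|_*^2\le\cE_f(U)+C_A\int u^2w\lr v\dd v .\]
\end{lem}
\begin{proof}
By \eqref{H}, $f\ge c$ on a ball $B(x_0,2r_0)$ with $|x_0|\le C$ and $c\le r_0\le1$. For $y\in\R^3$, let $e_y$ be a unit vector parallel to $y-x_0$, and put
\[B_y=B(y,r_0/2),\qquad\ell_y=\frac{r_0}{2\lr{y-x_0}},\qquad\Omega_y=\{e\in\Sp:|e\cdot e_y|\le\ell_y\}.\]
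Then $\ell_y\le\frac12$ and $|\Omega_y|=4\pi\ell_y\sim\lr y^{-1}$. If $v\in B_y$ and $e\in\Omega_y$, the plane $v+e^\perp$ passes within distance $r_0$ of $x_0$, so $\int_{e^\perp}f(v+p)\dd p\gtrsim1$. Consequently
\begin{equation}\label{Dy}
D(y):=\int_0^1b^2r\int_{\Omega_y}\int_{B_y}|U(v+re)-U(v)|^2\dd v\dd e\dd r\quad\text{satisfies}\quad\int D(y)w(y)\dd y\lesssim\cE_f(U).
\end{equation}

Fix a nonzero $\chi\in C_c^\infty(B(0,r_0/2))$, and let $U^y=\chi(\cdot-y)U$. We have
\begin{gather*}
\|U^y(\cdot+q)-U^y\|_{L^2}^2\le\sum_\pm\int_{B_y}|U^y(v\pm q)-U^y(v)|^2\dd v,\\
|U^y(v+q)-U^y(v)|\lesssim|U(v+q)-U(v)|+|q||U(v)| .
\end{gather*}
Since $\Omega_y=-\Omega_y$, Plancherel's theorem and \eqref{norm} give
\begin{equation}\label{planch}
\int\Sigma_y(\xi)|\widehat{U^y}(\xi)|^2\dd\xi\lesssim D(y)+\ell_y\|U\|^2_{L^2(B_y)},\qquad\Sigma_y(\xi):=\int_0^1b^2r\int_{\Omega_y}\big(1-\cos(re\cdot\xi)\big)\dd e\dd r .
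\end{equation}

Split $\zeta\in\R^3$ into its components $\zeta_\parallel$ and $\zeta_\perp$ relative to $e_y$. With $J_0$ the Bessel function,
\[\int_{\Omega_y}\big(1-\cos(e\cdot\zeta)\big)\dd e=2\pi\int_{-\ell_y}^{\ell_y}\Big(1-\cos(t|\zeta_\parallel|)J_0\big(\sqrt{1-t^2}\,|\zeta_\perp|\big)\Big)\dd t\gtrsim\ell_y\min\{1,\ell_y^2|\zeta|^2\}.\]
Indeed, if $|\zeta_\perp|\ge|\zeta|/2$ we use $1-|J_0(x)|\gtrsim\min\{1,x^2\}$. Otherwise we bound the integrand below by $\frac12\sin^2(t|\zeta_\parallel|)$.

Let $R\ge1$ and $\nu\le1/(2R^2)$. Then $\int_0^{1/R}b^2r^3\dd r\ge1-R^2\nu\ge\frac12$. It follows that $\Sigma_y(\xi)\gtrsim\ell_yR^2$ for $|\xi|\ge R/\ell_y$. For the remaining frequencies,
\[\int_{|\xi|<R/\ell_y}|\widehat{U^y}|^2\dd\xi\lesssim R^2\ell_y^{-2}\|U^y\|_{H^{-1}}^2\lesssim R^2\ell_y^{-2}\|u\|^2_{L^2(B_y)} .\]
So \eqref{planch} yields
\[R^2\ell_y\|U^y\|_{L^2}^2\lesssim D(y)+\ell_y\|U\|_{L^2(B_y)}^2+R^4\ell_y^{-1}\|u\|^2_{L^2(B_y)}.\]
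Multiply by $w(y)$, integrate in $y$, and use \eqref{Dy}. With $C$ independent of $R$, we get
\[R^2\|U\|_*^2\le C\cE_f(U)+C\|U\|_*^2+CR^4\int u^2w\lr v\dd v.\]
Choosing $R$ large proves the lemma.
\end{proof}

\begin{prop}\label{top}
Assume \eqref{H}. For $\nu$ small and all $s\ge0$,
\[\sum_{|\alpha|=M+1}\big(\pa^\alpha(Q(f)-Q(F)),\pa^\alpha h\big)_w\le-\sum_{|\alpha|=M+1}\|\pa^\alpha h\|_*^2+C\|h\|_M^2 .\]
\end{prop}
\begin{proof}
Apply Leibniz's rule to the expressions \eqref{multi}. In each term of $\pa^\alpha Q(f)$, single out an argument $\pa^\beta f$ of highest order. The other arguments have order at most $(M+1)/2\le M-4$, so their $W^{2,\infty}_M$ norms are $\lesssim\|f\|_M$. The term is therefore $\cK_f\pa^\beta f$, where $\cK_f$ is regular of bounded size. The corresponding term of $\pa^\alpha(Q(f)-Q(F))$ is
\[\cK_f\pa^\beta h+(\cK_f-\cK_F)\pa^\beta F .\]
The operator $\cK_f-\cK_F$ has size $O(\|h\|_M)$. By \eqref{Ua}, the second summand contributes $O(\|h\|_M\|\pa^\alpha h\|_*)$.

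For the first summand use \eqref{Ua} if $|\beta|\le M-1$, and \eqref{Ub} if $|\beta|=M$. The summands with $\beta=\alpha$ add up to $DQ(f)\pa^\alpha h$, and \eqref{Uc} applies. Thus the left side of the claim is at most
\[\sum_{|\alpha|=M+1}\Big(-\tfrac1{16}\cE_f(\pa^\alpha h)+C_0\|\pa^\alpha h\|_*^2\Big)+C\|h\|_M^2 .\]
Now apply Lemma \ref{coer} with $A=16(C_0+1)$, and note that $w\lr v\le\lr v^{2M}$.
\end{proof}

\subsection{Large velocities}
In this subsection $w=w_{K,s}=\Phi(\lr v^2)$, and $[u]:=\int|u|\,w\lr v^{-3}\dd v$.

\begin{prop}\label{tail}
Assume \eqref{H}. There is $c_0>0$ such that, for $\nu$ small and all $s\ge0$,
\[\int\big(Q(f)-Q(F)\big)\,\mathrm{sgn}(h)\,w\dd v\le-c_0[h]+C\|h\|_M .\]
\end{prop}
\begin{proof}
By \eqref{Pi},
\begin{gather*}
\Pi(f)-\Pi(F)=\big\{f_2(1+\delta f_3)h_1-f_3(1+\delta f_2)h_0\big\}+\Theta+\delta h_0\Theta',\\
\Theta=h_2F_1-h_3F_0+\delta(h_2f_3+F_2h_3)(F_1-F_0)+\delta F_0\big(h_1(f_2-f_3)+F_1(h_2-h_3)\big),
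\end{gather*}
where $\Theta'=f_1(f_2-f_3)$. Since $\kappa f_2(1+\delta f_3)\ge0$, the involution $\iota$ shows that the braces contribute at most
\[\int\kappa f_3(1+\delta f_2)|h_0|(w_1-w_0)\dd V=\mathcal I_\le+\mathcal I_> ,\]
where the two terms correspond to $|q|\le1$ and $|q|>1$.

\step{Step 1: Estimate of $\mathcal I_\le$.} Let $E=|v_1|^2-|v_0|^2$. Then
\[E=|v_3|^2-|v_2|^2=2q\cdot v_3-|q|^2 .\]
For $|q|\le1$ we have $|E|\le3|q|\lr{v_3}$, $f_2=f_3+O(|q|)$, and
\[w_1-w_0=\Phi'(\lr v^2)E+O\big(w_0\lr v^{-4}E^2\big).\]
Put $g=f(1+\delta f)\ge f/2$. By \eqref{E1},
\[\int_\le\kappa f_3(1+\delta f_2)(w_1-w_0)\dd\lambda\le\Phi'(\lr v^2)\int_\le\kappa g_3E\dd\lambda+Cw\big(|\delta|\lr v^{-3}+\lr v^{-5}\big).\]
By (C2) we may replace $E$ by $|q|^2(2z\cdot v_3/|z|^2-1)$. The first part is at most $C\int g(y)|y||v-y|^{-2}\dd y\lesssim\lr v^{-2}$. For the second part we use \eqref{kappa}, \eqref{radon}, \eqref{E3} and $\int_0^1b^2r^3\dd r\ge\frac12$. They give
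\[\int_\le\kappa|q|^2g_3\dd\lambda\ge\frac\pi2\int_{|v-y|>1}\frac{g(y)}{|v-y|}\dd y-C\lr v^{-2}\ge c\lr v^{-1}-C\lr v^{-2}.\]
Since $\Phi'(\lr v^2)\sim w\lr v^{-2}$, we conclude that
\[\mathcal I_\le\le-(c-C\nu)[h]+C\int|h|w\lr v^{-4}\dd v .\]

\step{Step 2: Estimate of $\mathcal I_>$.} For $|q|>1$ we claim that
\[(w_1-w_0)_+\lesssim w_0\frac{\lr{v_3}^2}{\lr{v_0}^2}+|q|^2\frac{w_3}{\lr{v_3}^2}.\]
If $|v_3|\le|v_0|$, this follows from $E\le|v_3|^2$ and \eqref{weight}. Otherwise $|q|\le2|v_3|$, and $w_1\lesssim w_0+w(q)\lesssim w_0+|q|^2w_3\lr{v_3}^{-2}$. This proves the claim. By \eqref{E1} it follows that, for $u,\tilde u\ge0$,
\begin{equation}\label{big}
\int_>\kappa\,u_0\tilde u_3(w_1-w_0)_+\dd V\lesssim\nu\big(\|\tilde u\|_{L^\infty_6}[u]+\|u\|_{L^\infty_6}[\tilde u]\big).
\end{equation}
Take $u=|h|$ and $\tilde u=f$. Since $[f]\le[F]+[h]\le C+[h]$ and $\|h\|_M\lesssim1$, we obtain $\mathcal I_>\lesssim\nu[h]+\|h\|_M$.

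\step{Step 3: The terms $\Theta$ and $\Theta'$.} Both vanish at $q=0$. On $|q|\le1$ we expand them in $q$ and use (C1) and \eqref{E1}. Together with \eqref{E2} on $|q|>1$, this gives $|\int\kappa\Theta'\dd\lambda|\lesssim\lr v^{-4}$.

Every monomial of $\Theta$ contains $F_0$ or $F_1$, a factor $h$, and a factor evaluated at $v_2$ or $v_3$. So for $|q|\le1$, $\Theta$ and its derivatives up to order two are $O(\|h\|_M\lr v^{-n_1}\lr{v_2}^{-4})$. As $w\lr v^{-n_1}\le\lr v^{-4}$, this region contributes $O(\|h\|_M)$. By \eqref{E1}, so do the monomials containing $F_0$ in the region $|q|>1$.

The remaining monomials are bounded by $C|F_1|\tilde u_2$, with $\tilde u=|h|+\|h\|_M|F|$. By $\iota$, \eqref{E1} and \eqref{big},
\[\int_>\kappa|F_1|\tilde u_2w_0\dd V=\int_>\kappa|F_0|\tilde u_3w_1\dd V\lesssim\|h\|_M+\nu[h].\]

Finally, $\int|h|w\lr v^{-4}\dd v\le\eta[h]+C_\eta\|h\|_{L^2}$ for every $\eta>0$. Summing the estimates and taking $\eta$ and $\nu$ small proves the proposition.
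\end{proof}

\subsection{Interpolation}
On a unit cube $Z$ with center $z$, the Gagliardo--Nirenberg inequality gives
\[\|u\|_{H^M(Z)}\le\tau\|\na^{M+1}u\|_{L^2(Z)}+C\tau^{-M-3/2}\|u\|_{L^1(Z)}\qquad(0<\tau\le1).\]
Take $\tau$ to be a small multiple of $\lr z^{-M}$, multiply by $\lr z^M$, and take the $\ell^2$ norm over a tiling of $\R^3$. Since $M(M+\frac52)\le K-1$, we get for every $\eta>0$
\begin{equation}\label{int1}
\|u\|_M\le\eta\|\na^{M+1}u\|_{L^2}+C_\eta\|u\|_{L^1_{K-1}}.
\end{equation}
Define $\|u\|_X=\|u\|_{L^1_K}+\|\na^{M+1}u\|_{L^2_2}$. Splitting the last norm in \eqref{int1} at a large radius, we obtain
\begin{equation}\label{int2}
\|u\|_M\lesssim\|u\|_X,\qquad\|u\|_M\le\eta\|u\|_X+C_\eta\|u\|_{L^2}.
\end{equation}

\section{Global well-posedness and stability}\label{s4}
In this section $0\le\fin\in C_c^\infty$. We call a constant \emph{controlled} if it depends only on $\phi$, on the indices in the statement, and on a number $\Gamma$ with $\fin\in\mathcal D(n,\Gamma)$, where $n$ depends only on those indices. The parameters of $\mu$ then lie in a compact set. By translation and dilation, results stated for the normalized Maxwellian hold with controlled constants.

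\subsection{The Landau equation}
We use the following known facts.
\begin{enumerate}
\item[(L1)] Equation \eqref{L} has a global nonnegative solution, which is in the Schwartz class for $t>0$ and has nonincreasing Fisher information \cite[Theorem 1.2]{GS}. By uniqueness \cite{Fo}, it agrees near $t=0$ with the local solution in each $H^n_n$ \cite[Remark 1.1]{HLPZ}. Thus $f_L\in C^1([0,\infty);\cS)$.
\item[(L2)] For all $l$ and $j$, we have $\|f_L(t)\|_{L^1_l}\le C\lr t$ and $\|f_L(t)-\mu\|_{L^1}\le C\lr t^{-j}$. The constants depend on the invariants, the entropy and one sufficiently high moment of $\fin$. These are the moment estimates and Theorem 2(i) of \cite{CDH}, combined with the Csisz\'ar--Kullback--Pinsker inequality.
\item[(L3)] Let $\mathcal Lg=Q_L(\mu,g)+Q_L(g,\mu)$ and $k\ge1$. The operator $\mathcal L$ generates a semigroup on $L^2_{3k+4}$. If the invariants of $g$ vanish, then $\|e^{t\mathcal L}g\|_{L^2}\le C\lr t^{-k}\|g\|_{L^2_{3k+4}}$ \cite[Section 3]{CM}.
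\end{enumerate}
The next statement follows from (L1) and (L2) by the method of slowly growing bounds \cite{TV}; compare \cite[Corollary 1.2]{GGL}. We prove it in the form we need.

\begin{prop}\label{landau}
For all $n$ and $j$, $\|f_L(t)-\mu\|_n\le C\lr t^{-j}$ with a controlled constant.
\end{prop}
\begin{proof}
Write $f=f_L$ and $A=a*f$. The Fisher information is bounded by $C\|\fin\|_{H^2_2}$ \cite{TV}, so $\|f(t)\|_{L^3}\le C$ by Sobolev's inequality. The bounds on mass, energy and entropy give $A\ge c\lr v^{-3}\mathrm{Id}$; see \cite{Si}. Since $a$ is a multiple of $\na^2|z|$, the Calder\'on--Zygmund inequality gives $\|\na^{i+2}A\|_{L^3}\lesssim\|\na^if\|_{L^3}$.

Apply $\pa^\alpha$, with $|\alpha|=N\ge1$, to $\pa_tf=A:\na^2f+4\pi^2f^2$, and multiply by $U=\pa^\alpha f$. The term with no derivative on $A$ gives $-\int A\na U\cdot\na U+\frac12\int(\na^2:A)U^2$. If exactly one derivative $\pa$ falls on $A$, write $U=\pa u$. Then
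\[\int(\pa A:\na^2u)\,\pa u=-\int(\na\cdot\pa A)\cdot\na u\,\pa u+\frac12\int\pa^2A\,\na u\cdot\na u .\]
Hence every term other than the dissipation is bounded by
\[C\sum_{i=0}^N\|\na^if\|_{L^3}\|\na^{N-i}f\|_{L^3}\|\na^Nf\|_{L^3}\lesssim\|f\|_{L^3}\|\na^Nf\|_{L^3}^2 .\]
The argument on unit cubes that gave \eqref{int1} also gives, for some $l=l(N)$,
\[\|\na^Nf\|_{L^2}+\|\na^Nf\|_{L^3}\le\eta\|\na^{N+1}f\|_{L^2_{-3/2}}+C_\eta\|f\|_{L^1_l}.\]
By (L2) we obtain $\frac{\mathrm d}{\mathrm dt}\|\na^Nf\|_{L^2}^2+\|\na^Nf\|_{L^2}^2\le C\lr t^2$. With \eqref{int1} and (L2), this shows $\|f(t)\|_{n'}\le C\lr t$ for every $n'$. Finally, $\|g\|_n^2\lesssim\|g\|_{L^1}\|g\|_{n'}$ for $n'$ large. Apply this to $g=f-\mu$ and use the decay in (L2).
\end{proof}

\subsection{Uniqueness}\label{uniq}
Take $k=0$ and $M=9$ in \eqref{Uc}. For $g\ge0$ with $|\delta|g\le\frac12$, it gives
\begin{equation}\label{mono}
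(DQ(g)U,U)_{L^2_2}\le C(\|g\|_{n_0})\|U\|^2_{L^2_2}.
\end{equation}
By Lemma \ref{consist} and density, \eqref{mono} extends to $g,U\in H^{n_0}_{n_0}$, to every $b$ satisfying \eqref{norm}, and to $Q_L$.

Write $Q(f)-Q(\tilde f)=\int_0^1DQ(\tau f+(1-\tau)\tilde f)(f-\tilde f)\dd\tau$. Gr\"onwall's lemma and continuity in time show that a classical solution of \eqref{UU} with $|\delta|f\le\frac14$ is the only classical solution with its datum. In the same way we obtain uniqueness for \eqref{L} and for its linearization at $f_L$. This argument does not use that $\fin\in C_c^\infty$.

\subsection{Stability of approximate solutions}
\begin{prop}\label{stab}
Let $j,N\in\N$. There are $n_1=n_1(j,N)$ and controlled constants $\rho_0,C>0$ with the following property. Let $F\in C^1([0,\infty);\cS)$ have the invariants of $\fin$ at all times, and suppose that $\sup_t\lr t^j\|F(t)-\mu^\eps\|_n$ is finite for every $n$. Put
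\[S=Q^\eps_{UU}(F)-\pa_tF,\qquad\rho=\|\fin-F(0)\|_{n_1}+\sup_{t\ge0}\lr t^j\|S(t)\|_{n_1}.\]
If $\nu+\rho+\sup_t\|F-f_L\|_{n_1}<\rho_0$, then \eqref{UU} has a unique global classical solution $f$, and
\[\|f(t)-F(t)\|_N\le C\rho\lr t^{-j}\qquad(t\ge0).\]
\end{prop}
\begin{proof}
Let $k=2j+2$. Choose $M\ge\max\{N,n_0+1,3k+9\}$ so large that Lemma \ref{consist}(i) holds with $(n,n')=(3k+4,M)$ and $\|Q_L(g,u)\|_{3k+4}\lesssim\|g\|_M\|u\|_M$. Let $K$ and $n_1$ be as in Section \ref{s3}. In Steps 1--3 we prove the proposition for the operator $Q$ defined by any $b$ that satisfies \eqref{norm} and has compact support in $(0,\infty)$. The constants will not depend on $b$.

\step{Step 1: Local solutions.} Here $\int b^2r\dd r<\infty$, and $q$ is bounded on the support of $\kappa$. Each monomial of $\Pi(f)$ has a factor at $v_0$ or $v_1$, which can carry a weight. It also has a factor at $v_2$ or $v_3$, which is integrable over $p\in q^\perp$ if $f\in L^\infty_3$. So $Q$ is a continuous polynomial map of $W^{n,\infty}_l$ for all $n$ and all $l\ge3$, and Picard's theorem gives a local solution.

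As long as $\|f\|_{L^\infty_3}$ is bounded, the norms $\|f\|_{W^{n,\infty}_l}$ satisfy linear integral inequalities, by induction on $n$. Hence the solution stays in $\cS$ and can be continued.

Let $g=\max\{-f,0\}$. If $|\delta f|\le\frac12$, then wherever $f(v)<0$ we have $\Pi(f)\ge-C(g_1|f_2|+|f_1|g_2+g_0|f_3|)$. Gr\"onwall's lemma for $\|g\|_{L^\infty_3}$ then gives $f\ge0$.

Let $h=f-F$. Let $\eta_0\in(0,1]$ be a constant to be fixed below, and take $\rho_0<\eta_0$. Let $[0,T_*)$ be the maximal interval on which $f$ exists and $\|h\|_M<\eta_0$. By Proposition \ref{landau} and conservation of mass, if $\rho_0$ is small then \eqref{H} holds on this interval with a controlled constant, and $|\delta|f\le\frac14$. We work on $[0,T_*)$, where
\[\pa_th=Q(f)-Q(F)+S .\]
The constants $C$ below do not depend on $\eta_0$, $\rho_0$ or $T_*$.

\step{Step 2: A convolution inequality.} Fix $t<T_*$, and let $c_1=\min\{c_0,1\}/k$ with $c_0$ from Proposition \ref{tail}. For $0\le\tau\le t$ put
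\[s=c_1(t-\tau),\qquad W_d(\tau,v)=(1+s)^{-k}w_{d,s}(v)=\frac{\lr v^{d+3k}}{(s+\lr v^3)^k}.\]
Then $W_d(t,v)=\lr v^d$ and $\pa_\tau W_d\le c_1k\lr v^{-3}W_d$. The terms produced by $\pa_\tau W_d$ are absorbed by the negative terms in Propositions \ref{tail} and \ref{top}. In the second case we also use $2(\pa^\alpha S,\pa^\alpha h)_w\le\|\pa^\alpha h\|_*^2+C\|S\|_{n_1}^2$. We obtain
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\int|h|W_K\dd v&\le C\lr{t-\tau}^{-k}\big(\|h\|_M+\|S\|_{n_1}\big),\\
\frac{\mathrm d}{\mathrm d\tau}\sum_{|\alpha|=M+1}\int|\pa^\alpha h|^2W_4\dd v&\le C\lr{t-\tau}^{-k}\big(\|h\|_M^2+\|S\|_{n_1}^2\big).
\end{align*}
Integrate both over $[0,t]$, and square the first using the Cauchy--Schwarz inequality. Since
\begin{equation}\label{conv}
\int_0^t\lr{t-\tau}^{-k}\lr\tau^{-i}\dd\tau\lesssim\lr t^{-i}\qquad(0\le i\le2j),
\end{equation}
we arrive at
\begin{equation}\label{volt}
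\|h(t)\|_X^2\le C\rho^2\lr t^{-2j}+C\int_0^t\lr{t-\tau}^{-k}\|h(\tau)\|_M^2\dd\tau .
\end{equation}

Define $\mathcal X(t)=\sup_{\tau\le t}\lr\tau^j\|h(\tau)\|_X$ and $\mathcal Y(t)=\sup_{\tau\le t}\lr\tau^j\|h(\tau)\|_{L^2}$. Inequality \eqref{volt} has two consequences:
\begin{equation}\label{two}
\mathcal X(t)\le Ce^{Ct}\rho,\qquad\mathcal X(t)\le C\rho+C\mathcal Y(t).
\end{equation}
The first follows from the first bound in \eqref{int2} and Gr\"onwall's lemma. The second follows from \eqref{conv} and the second bound in \eqref{int2}, with $\eta$ small.

\step{Step 3: The $L^2$ norm.} Write $\pa_th=\mathcal Lh+\mathcal N+S$, where
\[\mathcal N=(Q-Q_L)(f)-(Q-Q_L)(F)+Q_L(f-\mu,h)+Q_L(h,F-\mu).\]
The invariants of $h$, $\mathcal Lh$ and $S$ vanish, and hence so do those of $\mathcal N$. By Lemma \ref{consist}(i) and Proposition \ref{landau},
\[\|\mathcal N(\tau)\|_{3k+4}\le C\big(\rho_0+\eta_0+\lr\tau^{-1}\big)\|h(\tau)\|_M .\]
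Let $T\ge1$. Use Duhamel's formula, (L3) and \eqref{conv}, and split the time integral at $T$. This gives
\[\mathcal Y(t)\le C\rho+C\mathcal X(\min\{t,T\})+C(\rho_0+\eta_0+T^{-1})\mathcal X(t).\]
Insert this in the second bound of \eqref{two}. Fix $\eta_0$ small and $T$ large, so that the last term is absorbed. The first bound of \eqref{two} then gives $\mathcal X(t)\le C'\rho$ on $[0,T_*)$, with $C'$ controlled. If $\rho_0$ is small enough, then $\|h\|_M\le\eta_0/2$ on $[0,T_*)$. By Step 1, $T_*=\infty$.

\step{Step 4: General potentials.} Let $b=2\eps^{-2}\hphi(\cdot/\eps)$. Let $b_R$ be the positive multiple of $b1_{[1/R,R]}$ that satisfies \eqref{norm}, and let $Q_R$, $\nu_R$, $\rho_R$ be the associated objects. As $R\to\infty$, $b_R\to b$ in $L^2(r^3\mathrm dr)$, so $\nu_R\to\nu$. Since $Q_R(\mu^\eps)=Q(\mu^\eps)=0$, Lemma \ref{consist}(ii) and the decay of $F-\mu^\eps$ give $\rho_R\to\rho$.

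So Steps 1--3 provide global solutions $f_R$ for large $R$. They are bounded in $H^M_M$, and their time derivatives are bounded in $H^2_2$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C_{\rm loc}([0,\infty);H^{M-1}_{M-1})$. The limit is a classical solution and satisfies the required bound. It is unique by Subsection \ref{uniq}.
\end{proof}

\section{Asymptotic formula}\label{s5}
We first prove Theorems \ref{T1} and \ref{T2} for $\fin\in C_c^\infty$, with controlled constants.

\begin{proof}[Proof of Theorem \ref{T1} for $\fin\in C_c^\infty$]
Let $g=f_L-\mu$ and $F=\mu^\eps+g$. Since $Q^\eps_{UU}(\mu^\eps)=Q_L(\mu)=0$, the residual is
\[Q_{UU}^\eps(F)-Q_L(f_L)=(Q^\eps_{UU}-Q_L)(F)-(Q_{UU}^\eps-Q_L)(\mu^\eps)+Q_L(\mu^\eps-\mu,g)+Q_L(g,\mu^\eps-\mu).\]
By Lemma \ref{consist}(i), \eqref{equil} and Proposition \ref{landau}, it is $O(\nu\lr t^{-j})$ in every $H^n_n$. Also $F-f_L=\mu^\eps-\mu=O(\eps^3)$. So Proposition \ref{stab} applies for small $\eps$, with $\rho\le C\nu\le C\omega(\eps)$. This gives \eqref{main}. Then \eqref{main2} follows from \eqref{equil} and Proposition \ref{landau}.
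\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\fin\in C_c^\infty$]
Set $f^{(0)}=f_L$. We construct $f^{(i)}$, $1\le i<m$, as the solution of
\begin{equation}\label{corr}
\pa_tf^{(i)}=Q_L(f_L,f^{(i)})+Q_L(f^{(i)},f_L)+S^{(i)},\qquad f^{(i)}|_{t=0}=0 .
\end{equation}
Here $S^{(i)}$ is the coefficient of $\eps^i$ in the polynomial $\sum_{k<m}\eps^kQ^{(k)}(F^{i})$, where $F^{i}:=\sum_{k<i}\eps^kf^{(k)}$.

Let $1\le i\le m$. Assume that $f^{(1)},\dots,f^{(i-1)}$ belong to $C^1([0,\infty);\cS)$, solve \eqref{corr}, have zero invariants, and have controlled bounds in every $L^\infty([0,\infty);H^n_n)$. For $i=1$ there is nothing to assume.

By Lemma \ref{consist}(iii) and the equations already solved, $Q^\eps_{UU}(F^i)-\pa_tF^i=O(\eps^i)$ in every $H^n_n$, uniformly in $t$. Apply Proposition \ref{stab} with $j=0$. For every $n$ it shows that $R^\eps:=\eps^{-i}(f^\eps-F^i)$ satisfies
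\begin{equation}\label{Rbound}
\sup_{t\ge0}\|R^\eps(t)\|_n\le C_n\qquad\text{for }\eps\le\eps_0(n),
\end{equation}
with controlled constants. If $i<m$, the residual equals $\eps^iS^{(i)}+O(\eps^{i+1})$. By Lemma \ref{consist}(i) and \eqref{Rbound}, in every $H^n_n$,
\[\pa_tR^\eps=Q_L(f_L,R^\eps)+Q_L(R^\eps,f_L)+S^{(i)}+O(\eps),\qquad R^\eps|_{t=0}=0.\]
By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $R^\eps$ converges in $C_{\rm loc}([0,\infty);H^n_n)$ for every $n$. The limit $f^{(i)}$ solves \eqref{corr}, has zero invariants, and inherits the bounds \eqref{Rbound}. This completes the induction.

The solution of \eqref{corr} is unique by Subsection \ref{uniq}. As $S^{(1)}=0$, we have $f^{(1)}=0$. For $i=m$, \eqref{Rbound} is \eqref{expan}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2} for general data]
We may assume that $N=l>n_0$. For Theorem \ref{T2} we also take $N$ so large that each $Q^{(i)}$, $i<m$, is continuous from $H^{N-1}_{N-1}$ to $L^2$. The constants above are controlled, so they are uniform on $C^\infty_c\cap\mathcal D(n,2\Gamma)$ for some $n$ that depends only on the indices.

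Approximate $\fin\in\mathcal D(n,\Gamma)$ in $H^n_n$ by data in this set. The equilibria $\mu$ and $\mu^\eps$ converge. The corresponding functions $f_L$, $f^{(i)}$ and $f^\eps$ are bounded in $L^\infty([0,\infty);H^N_N)$, and their time derivatives are bounded in $L^2$. Extract a subsequence along which $f_L$ and the $f^{(i)}$ converge in $C_{\rm loc}([0,\infty);H^{N-1}_{N-1})$. For each $\eps\le\eps_0$, extract a further subsequence along which $f^\eps$ converges. The limits solve the same equations with datum $\fin$, and satisfy the same estimates. Uniqueness was shown in Subsection \ref{uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\fin(0)=0$, we have $\Xi^{(2)}_{\fin}(0,r,r')=8\pi^2e^{-r^2-r'^2}$. Put
\[J=\int_0^\infty b^2r^3(1-e^{-r^2})\dd r\ge2\omega(\eps).\]
By \eqref{QXi}, \eqref{LXi} and $\int_0^\infty e^{-r^2}r^3\dd r=\frac12$,
\[(Q_L-Q_{UU}^\eps)(\fin)(0)=8\pi^2\Big[\frac J2\mp\Big(\int_0^\infty b\,e^{-r^2}r^3\dd r\Big)^2\Big]+O(\eps^3).\]
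By the Cauchy--Schwarz inequality, the square is at most
\[J\int_0^\infty\frac{e^{-2r^2}r^3}{1-e^{-r^2}}\dd r=\frac J2\Big(\frac{\pi^2}6-1\Big).\]
We have $\pi^2/6<2$ and $\eps^3=o(\omega(\eps))$. Therefore $(Q_L-Q^\eps_{UU})(\fin)(0)\ge c\,\omega(\eps)$ for small $\eps$.

Let $u=f_L-f^\eps$, so that
\[\pa_tu=(Q_L-Q^\eps_{UU})(f^\eps)+Q_L(f_L)-Q_L(f^\eps).\]
Fix $n$ large. By Theorem \ref{T1} and Lemma \ref{consist}(i), $\|\pa_tu\|_n\lesssim\omega(\eps)$ and $\|\pa_tf^\eps\|_n\lesssim1$. Hence $\|u(t)\|_n\lesssim t\omega(\eps)$ and $\|f^\eps(t)-\fin\|_n\lesssim t$. Using Lemma \ref{consist}(i) once more, we find
\[\pa_tu(t,0)=(Q_L-Q_{UU}^\eps)(\fin)(0)+O(t\omega(\eps))\ge(c-Ct)\,\omega(\eps).\]
So $u(t_0,0)\ge c'\omega(\eps)$ for a small $t_0$ independent of $\eps$. Since $\|\na u(t_0)\|_{L^\infty}\lesssim\omega(\eps)$, we have $u(t_0,\cdot)\ge\frac12c'\omega(\eps)$ on a ball of fixed radius. This gives the lower bound in $L^2$.
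\end{proof}

\end{document}
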